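\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of Parameter Scaling at the Fibonacci Point}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Wenstrom's theorems on the real Fibonacci parameter of the family $z\mapsto z^2+c$. The principal parapuzzle pieces converge in shape to the filled Julia set of $z^2-1$, their moduli grow like $\frac23 n\ln 2$, and the rescaled Mandelbrot set becomes dense. The main step is that the Fibonacci iterates, rescaled in both $z$ and $c$, converge to the quadratic family itself. The only metric input is the fact that the ratio of successive closest returns of the real Fibonacci map tends to zero.
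\end{abstract}

Near a parameter $c$, the Mandelbrot set ${\bf M}$ often resembles the dynamical plane of $f_c(z)=z^2+c$ near the critical value. Tan Lei \cite{T} proved this at Misiurewicz points, by comparing the effect on the critical orbit of a change in $z$ with that of a change in $c$. In this paper we make the same comparison at the Fibonacci parameter $c_*=-1.8705\ldots$, where the critical point is strongly recurrent.

Lyubich and Milnor \cite{LM} determined the real geometry of the Fibonacci map. Lyubich \cite{Lt} then found that its complex puzzle pieces approach the filled Julia set of $z^2-1$ in shape. Wenstrom \cite{W} carried this picture to the parameter plane, and P\'erez \cite{P} extended it to a larger class of recurrent maps. For general combinatorics, Lyubich \cite{Lp} obtained linear lower bounds for the parameter moduli from the quasiconformality of holomorphic motions.

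We reprove the two theorems of \cite{W}. Write $\md(U,U')$ for the modulus of $U\setminus\overline{U'}$, normalized so that $\{r<|z|<R\}$ has modulus $\ln(R/r)$.

\begin{thmA}[Scaling and shape of the parapuzzle]
Let $P^n$ be the principal nest of parapuzzle pieces around $c_*$.
\begin{enumerate}
\item $\displaystyle\lim_{n\to\infty}\md(P^{n-1},P^n)/n=\tfrac23\ln2$.
\item There are complex affine maps $A_n$ such that, in the Hausdorff metric, $A_n(P^n)$ converges to the filled Julia set of $z^2-1$ and $A_n(\partial P^n)$ converges to its boundary.
\end{enumerate}
\end{thmA}

Let $c_n$ be the superstable center of $P^n$, and let $R_n$ be the affine map with $R_n(c_*)=-1$ and $R_n(c_n)=0$.

\begin{thmB}[Hairiness]
Every open disc in $\C$ meets $R_n({\bf M})$ for all sufficiently large $n$.
\end{thmB}

The proof in \cite{W} rests on the linear growth of complex moduli \cite{Lg}, uniformly in the parameter, and on the contraction of Thurston's pull-back map. It continues with a capacity computation of the Gr\"otzsch deficit, a winding number analysis along $\partial P^n$ and, for Theorem B, a study of the geometry of external rays. We need none of these. Instead we prove one formula. If $S_n$ are the Fibonacci numbers and $x_n=f_{c_*}^{S_n}(0)$, then for some constant $L\ne0$,
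\begin{equation}\label{main}
-\frac1{x_n}\,f_c^{S_n}(-x_{n+1}z)\longrightarrow z^2-1+t,\qquad\text{where } c=c_*+\frac{x_{n+1}^2}{L}\,t .
\end{equation}
The shape of $P^n$ then comes from Rouch\'e's theorem, and its size can be read off from \eqref{main}. We quote only the real facts in Theorem \ref{LM}, the combinatorial construction of the puzzle and parapuzzle, and classical function theory.

\begin{remark}
Wenstrom notes that folding makes a direct comparison of derivatives difficult. Here all the resulting cancellation is collected in the number $L$. That $L\ne0$ is a case of a theorem of Levin \cite{Le} (see also \cite{A,Ts}), and we reproduce his short argument. Summability has been used before to compare the two planes, by Rivera-Letelier \cite{RL}. Kawahira \cite{K} uses a rescaling limit in the same spirit to simplify Tan Lei's theorem.
\end{remark}

Sections 1 and 2 fix notation and state what we quote. Section 3 treats the dynamical plane of the single map $f_{c_*}$. In Section 4 we prove \eqref{main} and part 2 of Theorem A. Part 1 follows in Section 5, and Theorem B in Section 6. The Appendix contains the distortion estimates.

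\section{Preliminary Material}

Let $S_0=1$, $S_1=2$ and $S_{n+1}=S_n+S_{n-1}$. We write
\[
f=f_{c_*},\qquad g_{n,c}=f_c^{S_n},\qquad g_n=f^{S_n},\qquad z_j=f^j(0),\qquad x_n=g_n(0),\qquad \rho_n=\frac{x_{n+1}}{x_n}.
\]
Note that $g_{n+1}=g_{n-1}\circ g_n$ and $g_n(x_{n+1})=x_{n+2}$. The derivatives along the orbit of the critical value $z_1=c_*$ are
\[
D_j=(f^{j-1})'(c_*),\qquad\text{so that}\qquad D_1=1,\quad D_{j+1}=2z_jD_j .
\]

\begin{theorem}[Lyubich and Milnor {\cite[Theorems 1.1--1.3]{LM}}]\label{LM}
The Fibonacci map has the following properties.
\begin{enumerate}
\item[(a)] $|z_j|\ge|x_{n-1}|>|x_n|>0$ for $0<j<S_n$.
\item[(b)] $z_{S_{n+1}+j}$ and $z_j$ have the same sign for $0<j<S_n$.
\item[(c)] The closure $\omega\subset\R$ of the critical orbit is a Cantor set on which $f$ is minimal.
\item[(d)] $\rho_n\to0$.
\end{enumerate}
\end{theorem}

Let $\Theta(z)=z^2-1$, with filled Julia set $K$ and Julia set $J=\partial K$. The interior of $K$ is the basin of the cycle $\{0,-1\}$, and it is dense in $K$. Also $K\subset\D(0,1.7)$, where $\D(a,r)$ is the open disc with center $a$ and radius $r$. We will use the set
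\[
T=\D(0,\tfrac14)\cup\D(-1,\tfrac1{10}),\qquad\text{which satisfies}\qquad \Theta(\overline T)\subset T\subset K .
\]
Convergence of holomorphic maps always means locally uniform convergence, and $a_n\sim b_n$ means $a_n/b_n\to1$. For B\"ottcher coordinates, rays and equipotentials, see \cite{Mi}.

\section{Puzzles and Parapuzzles Recalled}

\head{The Principal Nest}

The external rays of angles $\frac13$ and $\frac23$ land at a fixed point $\alpha$ of $f$. Let $\mathcal G$ be the Green's function of $f$ and fix $E>0$. The two rays and the equipotential $\{\mathcal G=E\}$ cut out a domain $V^0$ containing $0$. Inductively, $V^n$ is the pull-back of $V^{n-1}$ to the critical point under the first return of $0$ to $V^{n-1}$.

For the Fibonacci map this return occurs at time $S_n$, and $g_n:V^n\to V^{n-1}$ is a double branched cover; see \cite{LM,Lt}, or the review in \cite[\S2]{W}. In particular,
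\[
x_{n+1}\in V^n,\qquad x_n\notin V^n .
\]
For $n\ge1$, the piece $V^n$ is a Jordan domain symmetric in both axes, so it meets $\R$ in a symmetric interval. Its boundary consists of arcs of rays, preimages of $\alpha$, and arcs of the equipotential of level $2^{-(S_1+\dots+S_n)}E$. Since $\alpha\notin\omega$ by Theorem \ref{LM}(c), this boundary misses $\omega$.

\head{Parapuzzle Pieces}

The piece $P^n$ is the domain bounded by the parameter rays and equipotentials that have the same angles and levels as those bounding $f(V^n)$. We use its standard dynamical description, which contains no metric information. See \cite{DH,H,Ro} and \cite[\S3]{Lp}.

\begin{theorem}[Douady, Hubbard and Yoccoz]\label{para}
For $n\ge2$, the $P^n$ are nested Jordan domains containing $c_*$, with the following properties.
\begin{enumerate}
\item[(a)] The curve $\partial V^n$ moves holomorphically over $P^n$. That is, there are injections $h_c:\partial V^n\to\C$, holomorphic in $c\in P^n$ and jointly continuous, with $h_{c_*}=\mathrm{id}$. The curve $h_c(\partial V^n)$ bounds the corresponding puzzle piece $V^n(c)\ni0$ of $f_c$.
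\item[(b)] $P^{n+1}$ is the component containing $c_*$ of the set $\{c\in P^n: g_{n+1,c}(0)\in V^n(c)\}$.
\end{enumerate}
\end{theorem}

The pieces $V^n(c)$ lie inside the equipotential of level $E$, so they all lie in one fixed disc.

\section{Geometry and Scaling in the Dynamical Plane}

The conclusions of this section go back to \cite{LM} and \cite{Lt}; we prove them in the form we need. We rescale by the closest returns, putting
\[
G_n(z)=-\frac{g_n(-x_{n+1}z)}{x_n},\qquad W_n=-\frac{1}{x_{n+1}}V^n .
\]
Then $G_n$ maps $W_n$ onto $W_{n-1}$, and $0,-1\in W_n$. With this choice $G_n(0)=-1$ and $G_n(-1)\to0$ automatically, which is why no contraction argument is needed to identify the limit.

\begin{lemma}[The return maps]\label{ret}
$G_n\to\Theta$, and $D_{S_n}\sim-x_n/x_{n+1}^2$.
\end{lemma}

\begin{proof}
The critical values of $f^{S_n-1}$ are the points $z_j$ with $0<j<S_n$. By Theorem \ref{LM}(a), none of them lies in the slit plane
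\[
\Omega_n=\C\setminus\{x\in\R:|x|\ge|x_{n-1}|\}.
\]
So $f^{S_n-1}$ has a univalent inverse branch $\psi_n$ on $\Omega_n$ with $\psi_n(x_n)=c_*$.

Consider the segment from $0$ to $x_{n+1}$. By Theorem \ref{LM}(b) and induction, for $0<j<S_n$ its image under $f^j$ is the segment from $z_j$ to $z_{S_{n+1}+j}$, which misses $0$. Hence $f^{S_n-1}$ maps $[c_*,c_*+x_{n+1}^2]$ homeomorphically onto the segment from $x_n$ to $x_{n+2}$, and
\begin{equation}\label{psi}
\psi_n(x_n)=c_*,\qquad \psi_n(x_{n+2})=c_*+x_{n+1}^2 .
\end{equation}
The function
\[
\Psi_n(w)=\frac{\psi_n(-x_nw)-c_*}{x_{n+1}^2}
\]
is univalent on a domain containing $\D(0,1/|\rho_{n-1}|)$. By \eqref{psi}, it sends $-1$ to $0$ and $-\rho_n\rho_{n+1}$ to $1$. As $\rho_n\to0$, Koebe's theorem gives $\Psi_n(w)\to w+1$. The lemma follows, because $G_n(z)=\Psi_n^{-1}(z^2)$ wherever the right side is defined, and $\Psi_n'(-1)=-x_n/(x_{n+1}^2D_{S_n})$.
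\end{proof}

\begin{lemma}[The scaling rate]\label{rate}
Let $m_n=-\ln|\rho_n|$. Then $m_n/n\to\frac13\ln2$. In particular, $\rho_n$ decays exponentially and $\ln(1/|x_n|)=O(n^2)$.
\end{lemma}

\begin{proof}
The identity $g_{n+1}=g_{n-1}\circ g_n$ reads
\[
\rho_{n-1}\rho_n\,G_{n+1}(z)=G_{n-1}\bigl(G_n(\rho_{n+1}z)\bigr).
\]
Differentiate twice at $0$. Since $G_n'(0)=0$, $G_n''(0)\to2$ and $G_{n-1}'(-1)\to-2$, we get $\rho_{n-1}\rho_n\sim-2\rho_{n+1}^2$. The increments $d_n=m_{n+1}-m_n$ therefore satisfy $d_n=-\frac12d_{n-1}+\frac12\ln2+o(1)$. Hence $d_n\to\frac13\ln2$.
\end{proof}

\begin{definition}
A sequence of Jordan domains $U_n$ \emph{fills out} $K$ if, for every $\epsilon>0$ and all large $n$,
\[
\{z\in K:\dist(z,J)\ge\epsilon\}\subset U_n,\qquad \overline{U_n}\subset\{z:\dist(z,K)<\epsilon\}.
\]
\end{definition}

Every point of $J$ is a limit both of interior points and of exterior points of $K$. So if $U_n$ fills out $K$, then $U_n\to K$ and $\partial U_n\to J$ in the Hausdorff metric.

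\begin{lemma}[Shape of the central pieces]\label{shape}
The domains $W_n$ fill out $K$.
\end{lemma}

\begin{proof}
The piece $V^{n-1}$ meets $\R$ in a symmetric interval that omits $x_{n-1}$, so $V^{n-1}\subset\Omega_n$. Thus $f(V^n)=\psi_n(V^{n-1})$, that is,
\begin{equation}\label{pull}
W_n=\{z:z^2\in\Psi_n(W_{n-1})\}.
\end{equation}

We first find a constant $C$ such that, for all large $n$,
\begin{equation}\label{bounds}
1/C\le|z|\le C\qquad\text{for } z\in\partial W_n .
\end{equation}
Fix $m$ so large that for all $n>m$ we have $G_n(T)\subset T$, and $|\Psi_n(w)|<4$ for $|w|\le2$. Since $W_m$ is a domain containing $0$ and $-1$, it contains a non-real point $a$ with $|a|=\frac12$. Suppose that $G_{m+1}\circ\dots\circ G_n$ maps a point $\tilde a\in W_n$ to $a$. Then $|\tilde a|\le2$ by repeated use of \eqref{pull}, and $|\tilde a|\ge\frac14$ because $a\notin T$.

Let $\sigma$ be the path in $\overline{V^m}$ that starts at $-x_{m+1}a$, runs vertically away from $\R$ until it first hits $\partial V^m$, and then goes once around $\partial V^m$. It misses $\omega$. Cut it into finitely many arcs, say $q$, each contained in a disc $\D(w,r)$ with $\D(w,2r)\cap\omega=\emptyset$.

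Let $F=g_{m+1}\circ\dots\circ g_n$. The critical values of $F$ lie in $\omega$, and so does $F(0)$. Hence all inverse branches of $F$ on the discs $\D(w,2r)$ are univalent and omit $0$. By Theorem \ref{koebe}(b), $|z|$ varies by a factor of at most $81^q$ along any lift of $\sigma$ by $F$. Now $\overline{V^n}$ is a component of $F^{-1}(\overline{V^m})$. So every point of $\partial V^n$ lies on a lift of $\sigma$ contained in $\overline{V^n}$, and this lift starts at a point $-x_{n+1}\tilde a$ with $\tilde a$ as above. This proves \eqref{bounds} with $C=4\cdot81^q$.

Thus $\D(0,1/C)\subset W_n\subset\D(0,C)$. Fix $k$ and a compact set $X$. For large $n$, by \eqref{pull}, a point of $X$ lies in $W_n$ exactly when its image under $G_{n-k+1}\circ\dots\circ G_n$ lies in $W_{n-k}$. Moreover these compositions converge to $\Theta^k$.

If $X$ lies in the interior of $K$, there is a $k$ such that each point of $X$ is sent into $\D(0,\frac1{2C})$ by $\Theta^k$ or by $\Theta^{k+1}$. So $X\subset W_n$ for large $n$. If $X$ is disjoint from $K$, there is a $k$ with $|\Theta^k|>2C$ on $X$. So $X$ misses $W_n$ for large $n$. Together with \eqref{bounds}, this proves the lemma.
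\end{proof}

\section{The Parameter Map and Its Limit}

\head{Derivatives along the critical orbit}

Two sums control the effect of a perturbation on the critical orbit. The first was already shown to converge in \cite{LM}.

\begin{lemma}\label{sums}
The series $\sum_{j\ge1}1/|D_j|$ converges, and $\displaystyle b_n:=\sum_{0<j<S_n}|D_j/z_j|=O(x_n^{-2})$.
\end{lemma}

\begin{proof}
For $1\le j\le S_{n-1}$, the map $\phi_j=f^{j-1}\circ\psi_{n-1}$ is an inverse branch of $f^{S_{n-1}-j}$, so it is univalent on $\D(0,|x_{n-2}|)$. Both $x_{n-1}$ and $x_{n+1}$ are $o(|x_{n-2}|)$. By \eqref{psi}, $\psi_{n-1}$ sends them to $c_*$ and $z_{S_n+1}$. Koebe's theorem gives, uniformly in $j$,
\[
\frac{D_{S_n+j}}{D_{S_n+1}D_j}
=\frac{(f^{j-1})'(z_{S_n+1})}{(f^{j-1})'(c_*)}
=\frac{\phi_j'(x_{n+1})}{\phi_j'(x_{n-1})}\cdot\frac{\phi_1'(x_{n-1})}{\phi_1'(x_{n+1})}\longrightarrow1 .
\]
By Lemma \ref{ret}, $D_{S_n+1}=2x_nD_{S_n}\sim-2\rho_n^{-2}$. Since $2z_j=D_{j+1}/D_j$, we obtain, uniformly in $j$,
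\[
D_{S_n+j}\sim-2\rho_n^{-2}D_j\quad(1\le j\le S_{n-1}),\qquad z_{S_n+j}\sim z_j\quad(1\le j<S_{n-1}).
\]
Put $a_n=\sum_{j\le S_n}1/|D_j|$. Splitting each sum at $j=S_n$, we find for large $n$ that
\[
a_{n+1}\le a_n+\rho_n^2a_{n-1}\le(1+\rho_n^2)a_n,\qquad
b_{n+1}\le b_n+2x_{n+1}^{-2}+3\rho_n^{-2}b_{n-1}.
\]
As $\sum\rho_n^2<\infty$, the $a_n$ are bounded. The numbers $\beta_n=x_n^2b_n$ satisfy $\beta_{n+1}\le\rho_n^2\beta_n+2+3\rho_{n-1}^2\beta_{n-1}$, so they are bounded as well.
\end{proof}

\begin{lemma}[Levin \cite{Le}]\label{trans}
The number $L=\sum_{j\ge1}1/D_j$ is not zero.
\end{lemma}

\begin{proof}
The function
\[
Q(z)=\sum_{j\ge1}\frac1{D_j(z-z_j)}
\]
is holomorphic off $\R$ and integrable on bounded sets. For $z\notin\R$ we have
\[
\sum_{f(w)=z}\frac1{f'(w)^2(w-z_j)}=\frac1{2z_j}\Bigl(\frac1{z-z_{j+1}}-\frac1{z-c_*}\Bigr).
\]
Dividing by $D_j$ and summing over $j$ gives
\[
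\sum_{f(w)=z}\frac{Q(w)}{f'(w)^2}=Q(z)-\frac L{z-c_*}.
\]
Suppose $L=0$. A change of variables shows that the area integral of $|Q|$ over $\D(0,3)$ is at most its integral over $f^{-1}(\D(0,3))\subset\D(0,\sqrt5)$. So $Q$ vanishes on an open subset of the upper half-plane, and hence on all of it. But $z_j\ne c_*$ for $j>1$, so $isQ(c_*+is)\to1$ as $s\downarrow0$, by dominated convergence. This is a contradiction.
\end{proof}

We can now prove \eqref{main}. Put
\[
\delta_n=x_{n+1}^2/L,\qquad\text{so that}\qquad \delta_n/\delta_{n-1}=\rho_n^2 .
\]

\begin{proposition}[The rescaling limit]\label{limit}
Let $c=c_*+\delta_nt$. Uniformly for $(z,t)$ in a bounded subset of $\C^2$,
\[
-g_{n,c}(-x_{n+1}z)/x_n\longrightarrow z^2-1+t .
\]
Moreover, if $t$ is bounded and $n$ is large, then $f_c^j(0)\ne0$ for $0<j<S_n$.
\end{proposition}

\begin{proof}
Define $v_j$ by $f_c^j(-x_{n+1}z)=z_j+D_jv_j$. Then
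\[
v_1=x_{n+1}^2z^2+\delta_nt,\qquad v_{j+1}=v_j+\frac{\delta_nt}{D_{j+1}}+\frac{D_j}{2z_j}\,v_j^2 ,
\]
and therefore
\[
v_k=\Bigl(x_{n+1}^2z^2+\delta_nt\sum_{j\le k}\frac1{D_j}\Bigr)+\sum_{j<k}\frac{D_j}{2z_j}\,v_j^2 .
\]
By Lemma \ref{sums}, the term in parentheses is bounded for all $k$ by some $\eta=O(x_{n+1}^2)$, and $\eta b_n=O(\rho_n^2)\to0$. Once $2\eta b_n<1$, induction on $k\le S_n$ gives $|v_k|\le\eta+2\eta^2b_n\le2\eta$.

The last sum is thus at most $2\eta^2b_n=o(x_{n+1}^2)$, so
\[
v_{S_n}=x_{n+1}^2\bigl(z^2+t+o(1)\bigr).
\]
Since $D_{S_n}\sim-x_n/x_{n+1}^2$, this is the first claim. The second holds because $|D_jv_j|\le2\eta b_n|z_j|<|z_j|$ for $0<j<S_n$.
\end{proof}

\head{The parameter map}

Following \cite{W}, we compare the two planes by means of the rescaled return of the critical point. Define
\[
M_n(c)=-\frac{g_{n,c}(0)}{x_n},\qquad A_n(c)=\frac{c-c_*}{\delta_n}-1 .
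\]
Taking $z=0$ in Proposition \ref{limit} gives
\begin{equation}\label{Mn}
M_n\circ A_n^{-1}\longrightarrow\mathrm{id}.
\end{equation}
By Theorem \ref{para}, $P^n$ is determined by the position of $M_n(c)$ relative to the moving curve
\[
H_c(w)=-h_c(-x_nw)/x_n,\qquad w\in\partial W_{n-1},\quad c\in P^{n-1}.
\]
We show next that this curve hardly moves on the scale $\delta_n$.

\begin{lemma}\label{slow}
For large $n$, the piece $P^n$ contains $\D(c_*,|\delta_n|/20)$. Also $H_c(w)-w\to0$, uniformly for $w\in\partial W_{n-1}$ and $|c-c_*|\le4|\delta_n|$.
\end{lemma}

\begin{proof}
Let $r_n=\dist(c_*,\partial P^n)$. For $w\in\partial W_{n-1}$, the function $c\mapsto h_c(-x_nw)$ is holomorphic on $\D(c_*,r_{n-1})$, omits $0$, and is bounded independently of $n$ and $w$. At $c_*$ its modulus is at least $|x_n|/C$ by \eqref{bounds}, and $\ln(C/|x_n|)=O(n^2)$. Lemma \ref{schwarz} therefore gives
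\begin{equation}\label{still}
H_c(w)=w+O(1/n)\qquad\text{for }|c-c_*|\le r_{n-1}/n^3 .
\end{equation}

Let $n$ be large and $|c-c_*|\le\min(r_{n-1}/n^3,\,|\delta_n|/20)$. By \eqref{Mn}, $M_n(c)$ lies in $\D(-1,\frac3{40})$. The curve $H_c(\partial W_{n-1})$ misses this disc, by \eqref{still} and Lemma \ref{shape}. So $g_{n,c}(0)$ does not meet $\partial V^{n-1}(c)$ for these $c$, and by continuity it stays in $V^{n-1}(c)$. Theorem \ref{para}(b) now shows that $r_n\ge\min(r_{n-1}/n^3,\,|\delta_n|/20)$.

Put $\theta_n=r_n/|\delta_n|>0$. Since $n^3\rho_n^2\to0$, we get $\theta_n\ge\min(2\theta_{n-1},\frac1{20})$ for all large $n$. Hence $\theta_n\ge\frac1{20}$ eventually, which is the first claim. It follows that $r_{n-1}/n^3>4|\delta_n|$ for large $n$, and \eqref{still} gives the second.
\end{proof}

\begin{theorem}[Theorem A, part 2]\label{A2}
The domains $A_n(P^n)$ fill out $K$.
\end{theorem}

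\begin{proof}
Use the coordinate $u=A_n(c)$ on the disc $|u|\le3$, where $|c-c_*|\le4|\delta_n|$. By \eqref{Mn} and Lemma \ref{slow},
\[
M_n(c)-H_c(w)=u-w+o(1),
\]
uniformly in $u$ and in $w\in\partial W_{n-1}\subset\D(0,2)$. By Rouch\'e's theorem, for large $n$ the left side has exactly one zero $u_n(w)$ in this disc, and $u_n(w)-w\to0$ uniformly.

The map $u_n$ is continuous because the zero is unique, and injective because each $H_c$ is injective. Its image is therefore a Jordan curve $\gamma_n$. It consists of exactly those points of the disc for which $g_{n,c}(0)\in\partial V^{n-1}(c)$.

Let $U_n$ be the domain bounded by $\gamma_n$. Fix $\epsilon>0$. For large $n$, the straight-line homotopy from $w$ to $u_n(w)$ stays in the $\epsilon$-neighborhood of $J$. So $\gamma_n$ and $\partial W_{n-1}$ have the same winding number about every point outside that neighborhood. By Lemma \ref{shape}, the $U_n$ fill out $K$.

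In particular $U_n$ contains $-1=A_n(c_*)$. The condition $g_{n,c}(0)\in V^{n-1}(c)$ holds at this point, hence on all of $U_n$, and it fails on $\gamma_n$. Theorem \ref{para}(b) gives $A_n(P^n)=U_n$.
\end{proof}

\section{Parapuzzle Scaling}

\begin{theorem}[Theorem A, part 1]
$\md(P^{n-1},P^n)=2m_n+O(1)$. Consequently $\md(P^{n-1},P^n)/n\to\frac23\ln2$.
\end{theorem}

\begin{proof}
By Lemma \ref{slow} and Theorem \ref{A2}, for large $n$,
\[
\D(c_*,|\delta_n|/20)\subset P^n\subset\D(c_*,3|\delta_n|).
\]
By monotonicity of the modulus, $\md(P^{n-1},P^n)$ differs from $\ln|\delta_{n-1}/\delta_n|=2m_n$ by at most $\ln60$. Now apply Lemma \ref{rate}.
\end{proof}

\begin{remark}
Lyubich and Milnor prove the finer estimate $|\rho_n|\sim a2^{-n/3}$ with $a>0$. Inserting it sharpens Theorem A to $\md(P^{n-1},P^n)=\frac23n\ln2+O(1)$.
\end{remark}

\section{Hairiness of the Mandelbrot Set}

The center $c_n$ is the zero of $M_n$ in $P^n$. By \eqref{Mn} and Theorem \ref{A2}, it is unique for large $n$, and $A_n(c_n)\to0$. Hence $R_n\circ A_n^{-1}\to\mathrm{id}$, and it suffices to prove Theorem B with $A_n$ in place of $R_n$.

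As in \cite{W}, we push the given disc forward by $\Theta$. We then look in its image for a preimage of the critical point that persists as $c$ varies.

\begin{lemma}\label{precrit}
Let $k\ge4$, and let $U$ be a domain containing a Jordan curve $\Gamma$ that surrounds $0$. For all large $n$, there are $\zeta_n\in U$ and $0<j<S_{n-1}$ with $f^j(-x_{n-k}\zeta_n)=0$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, the polynomials $F_n(\zeta)=f^{S_{n-1}-2}(-x_{n-k}\zeta)$ omit $0$ and $\pm\sqrt{-c_*}$ on $U$. The curve $\Gamma$ contains a real point, and there $|F_n|\le2$ for large $n$. By Montel's theorem the $F_n$ are uniformly bounded on $\Gamma$, and so also inside $\Gamma$.

By \eqref{bounds}, the sets $-V^{n-k}/x_{n-k}=\rho_{n-k}W_{n-k}$ shrink to $0$, so their closures eventually lie inside $\Gamma$. But $\partial V^{n-k}$ contains a point where $\mathcal G\ge2^{-S_{n-2}}E$, because $S_1+\dots+S_{n-k}=S_{n-k+2}-3<S_{n-2}$. At the corresponding point $\zeta$ we have $\mathcal G(F_n(\zeta))\ge2^{S_{n-3}-2}E\to\infty$, a contradiction.
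\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\Delta$ be an open disc. It contains an open set that some iterate of $\Theta$ maps into the basin of $\infty$ or into the Fatou component of $0$. There $\Theta$, respectively $\Theta^2$, is conformally conjugate to $w\mapsto w^2$. Under a high iterate of $w\mapsto w^2$, the image of a nonempty open set contains a circle centered at the origin. So for some $k\ge4$, the set $\Theta^k(\Delta)$ contains a Jordan curve $\Gamma$ surrounding $0$. Choose a connected neighborhood $U$ of $\Gamma$ with $\overline U\subset\Theta^k(\Delta)\setminus\{0\}$.

Suppose that $\Delta$ misses $A_n({\bf M})$ for infinitely many $n$. Take $\zeta_n$ and $j$ from Lemma \ref{precrit}, and pass to a subsequence of these $n$ along which $\zeta_n\to\zeta\in\overline U$.

By Proposition \ref{limit}, for $c\in\D(c_*,|\delta_{n-1}|)$ we have $f_c^i(0)\ne0$ whenever $0<i<S_{n-1}$. Thus the zeros of $f_c^j$ are simple and nonzero. They lie in $\D(0,2)$, since $|c|<2$. So the zero $-x_{n-k}\zeta_n$ continues to a holomorphic function $h(c)$ on this disc, with $0<|h|<2$.

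Now let $u=A_n(c)$ range over $\Delta$. Then $|c-c_*|/|\delta_{n-1}|=O(\rho_n^2)$, while $\ln(2/|h(c_*)|)=O(n^2)$. Lemma \ref{schwarz} gives $-h(c)/x_{n-k}\to\zeta$. Next apply Proposition \ref{limit} at the levels $n,n-1,\dots,n-k$, noting that $t\to0$ at every level except the first. We obtain
\[
-\frac{g_{n-k,c}\circ\dots\circ g_{n,c}(0)-h(c)}{x_{n-k}}\longrightarrow\Theta^k(u)-\zeta\qquad\text{on }\Delta .
\]
The limit is nonconstant and has a zero in $\Delta$. By Hurwitz's theorem, the left side has a zero in $\Delta$ for large $n$. At that parameter the critical orbit lands on $h(c)$, a preimage of $0$. So $0$ is periodic and $c\in{\bf M}$, contrary to our assumption.
\end{proof}

\appendix
\section{Distortion of maps in the plane}

\head{Univalent maps}

\begin{theorem}[Koebe; see \cite{Po}]\label{koebe}
Let $\phi$ be univalent on $\D(0,R)$, and let $|z|,|w|\le r\le R/2$.
\begin{enumerate}
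\item[(a)] $\phi'(z)/\phi'(w)=1+O(r/R)$, with an absolute constant.
\item[(b)] If $\phi$ omits $0$, then $|\phi(z)/\phi(w)|\le81$.
\end{enumerate}
\end{theorem}

For (b), take $R=1$ and integrate the bound $|\phi'(z)/\phi(z)|\le4/(1-|z|^2)$, which is the one-quarter theorem.

\head{Bounded functions without zeros}

\begin{lemma}[Borel and Carath\'eodory]\label{schwarz}
Let $h$ be holomorphic on $\D(c_*,r)$ with $0<|h|<B$. If $s=|c-c_*|/r\le\frac12$, then
\[
\Bigl|\log\frac{h(c)}{h(c_*)}\Bigr|\le4s\ln\frac B{|h(c_*)|},
\]
where the branch of the logarithm vanishes at $c_*$.
\end{lemma}

\begin{proof}
The real part of $\phi=\log(h/h(c_*))$ is less than $\lambda=\ln(B/|h(c_*)|)$. So $\phi/(2\lambda-\phi)$ takes values in the unit disc and vanishes at $c_*$. The Schwarz lemma gives $|\phi(c)|\le2\lambda s/(1-s)$.
\end{proof}

\end{document}
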